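\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cF}{{\cal F}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cL}{{\cal L}}
\newcommand{\td}{\tilde\delta}
\newcommand{\sect}[1]{\vskip 0.8cm\noindent{\bf\large #1}\vskip 0.3cm}
\newcommand{\head}[1]{\vskip 0.3cm\noindent{\bf #1}}
\begin{document}
\begin{center}
{\bf On the action principles of supersymmetric nonlinear evolution equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.6cm
{\bf Abstract.} The B-supersymmetric extension of an evolution equation leaves the bosonic equation unchanged and is linear in the fermionic field. It is known to follow from an action principle when the bosonic equation is Lagrangian in potential form. We prove the converse for scalar evolution equations of any order $N\ge2$, with differential multipliers of any order, and we determine the form of all actions. A nondegenerate Grassmann-even action exists if and only if a differential substitution takes the potential equation to a linear equation with a conserved quadratic form. The B-extensions of the KdV and modified KdV equations have no such action, and those of the Rosenau-Hyman compacton equations have no action at all. The obstruction disappears when the fermion may enter the bosonic equation: an evolution equation has a supersymmetric extension with an odd supersymmetric action if and only if it has a nontrivial conservation law. The Lagrangian is given explicitly.

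\sect{1. Introduction}
Space supersymmetry pairs a commuting field $u(x,t)$ with an anticommuting field $v(x,t)$ [1]. The two are collected in a superfield
$$F=v+\theta u\,,\qquad\theta^2=0\,.\eqno(1)$$
On the components the superderivative $\partial_\theta+\theta\partial_x$ induces the odd derivation $Q$ given by
$$Qv=u\,,\qquad Qu=v_x\,,\qquad Q^2=\partial\,,\eqno(2)$$
where $\partial$ is the total $x$-derivative. A system is supersymmetric if it is invariant under $Q$. It is called a B-extension if, in addition, the equation for $u$ does not contain $v$ and the equation for $v$ is linear in $v$. Such systems occur in matrix models of superstrings [2].

Choudhuri, Talukdar and Ghosh [3] asked whether B-extensions follow from an action principle. For an equation
$$u_t+\partial\rho[u]=0\eqno(3)$$
they used the Lagrangian density
$$\cL=\tfrac12(vu_t-uv_t)-\rho\,v_x\,,\eqno(4)$$
which is of Bateman's type [4]. They checked that $(4)$, or a variant of it, gives the fermionic partners of the Korteweg-de Vries (KdV), modified KdV (mKdV), Hunter-Saxton and Camassa-Holm equations. From these examples they inferred that it does so for every equation that is Lagrangian in potential form. The construction failed for the member $K(3,2)$ of the Rosenau-Hyman family [5]
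$$K(m,n):\qquad u_t+(u^m)_x+(u^n)_{3x}=0\,.\eqno(5)$$
They suggested that the lack of a potential Lagrangian is the reason.

The sufficiency of a potential Lagrangian is an instance of a general fact: a Lagrangian equation and its linearization together form a Lagrangian system [6]. The Hamiltonian counterpart is the odd bracket of a B-extension [2,7]. For a single bosonic equation, Fels and Yasar [8] identified the variational multipliers with the symplectic operators. Kersten, Krasil'shchik and Verbovetsky [9] had shown, using a theorem of Gessler [10], that every invariant variational 2-form of such an equation is symplectic. These results concern skew-adjoint operators. An anticommuting field also brings in self-adjoint operators, and these have to be understood before any converse can be proved.

Our aim is to settle three questions. Can a Lagrangian other than $(4)$ succeed when the potential equation has none? The density $(4)$ is Grassmann-odd, so when is there an ordinary, even action? And what can be achieved by supersymmetric extensions that are not of B-type? In section 2 we find the B-extension of $(3)$ and formulate the problem. In section 3 we determine all its actions and answer the first question in the negative. In section 4 we show that even actions belong to linearizable equations. Section 5 applies these results to the KdV and compacton equations, and section 6 answers the third question. Section 7 contains concluding remarks.

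\sect{2. B-extensions and the inverse variational problem}
For a function $f$ of a field and its derivatives we write $f'$ for the Fr\'echet derivative, so that $\rho'=\sum_k(\partial\rho/\partial u_{kx})\partial^k$. A star denotes the formal adjoint.

Equation $(3)$ has exactly one B-extension. Indeed, applying $Q$ to $(3)$ gives $\partial(v_t+\rho'v_x)=0$, so a fermionic equation linear in $v$ must be
$$v_t+\rho'v_x=0\,.\eqno(6)$$
Conversely, $\rho'v_x=Q\rho$, so $Q$ takes $(6)$ back to $(3)$.

The Lagrangian $(4)$ gives $(3)$ together with $v_t+\rho'^*v_x=0$. It therefore produces the B-extension if and only if $\rho'=\rho'^*$. By the Helmholtz theorem [11] this means that $\rho$ is a variational derivative. The same argument applies when $u_t$ is replaced by $u_{xxt}$ or $u_t-u_{xxt}$. For $K(3,2)$, equation $(6)$ reads
$$v_t+3u^2v_x+2u_{2x}v_x+4u_xv_{2x}+2uv_{3x}=0\,.\eqno(7)$$
The partner tabulated in [3] has $3u_{2x}v_x+3u_xv_{2x}$ instead. That choice adds a term $v_{3x}v_x$ to the bosonic equation and is not of B-type.

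To treat arbitrary Lagrangians we put $u=w_x$ and $P=-\rho[w_x]$. The B-extension becomes
$$\Delta:=w_t-P=0\,,\qquad\Sigma:=v_t-\ell v=0\,,\qquad\ell=P'\,,\eqno(8)$$
with $Qw=v$. We call $\Delta=0$ the potential equation. In sections 3 and 4, $P$ may be any function of $x,w,w_1,\dots,w_N$ of order $N\ge2$, where $w_k=\partial^kw$.

All functions are real analytic, and all statements are local, near a generic point of the jet space. We may thus divide by nonzero functions and use the Poincar\'e lemma and the Frobenius theorem. We write $\cF$ for the field of such functions of $t$, $x$ and finitely many $w_k$.

An {\it action} for $(8)$ is a density $\cL$, polynomial in $v$ and its derivatives, such that
$$\begin{pmatrix}\delta\cL/\delta w\\ \delta\cL/\delta v\end{pmatrix}={\sf M}\begin{pmatrix}\Delta\\ \Sigma\end{pmatrix}.\eqno(9)$$
The multiplier ${\sf M}$ is a matrix of differential operators in $\partial$, of any order, whose coefficients contain no time derivatives. Explicit dependence on $t$ and $x$ is allowed, and odd derivatives are taken from the left. The action is {\it nontrivial} if ${\sf M}\ne0$. It is {\it nondegenerate} if ${\sf M}|_{v=0}$ is invertible as a matrix of pseudodifferential operators. An action in the fields $u,v$ gives one in $w,v$ by substitution, so our nonexistence results cover both. As in [8], an action for the potential equation is a density $\cL_0$ with $\delta\cL_0/\delta w=J\Delta$ and $J\in\cF[\partial]$. It is nontrivial if $J\ne0$.

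We write $\simeq$ between densities with the same Euler-Lagrange expressions, and $\equiv$ for equality modulo total $x$-derivatives. We use three commuting auxiliary fields $\phi,\psi,\chi$ and put
$$\delta_\psi=\sum_k\psi_k\frac{\partial}{\partial w_k}\,,\qquad P''(\phi,\psi)=(\delta_\phi\ell)\psi=(\delta_\psi\ell)\phi\,.$$
Let $\tau$ be the total time derivative along $(8)$, with each auxiliary field evolving like $v$. Thus $\tau w=P$, $\tau v=\ell v$ and $\tau\psi=\ell\psi$. The derivations $\tau$ and $\delta_\psi$ commute on $\cF$, and they act on operators through the coefficients. For any differential operator $X$,
$$\tau(\phi X\psi)\equiv\phi\,(\tau X+X\ell+\ell^*X)\,\psi\,.$$
The conserved bilinear forms of the linearized equation therefore make up the space
$$\cS=\{S\in\cF[\partial]:\ \tau S+S\ell+\ell^*S=0\}\,.\eqno(10)$$
This space is closed under taking adjoints. The leading term of its defining equation shows that $\cS=0$ when $N$ is even.

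\sect{3. All action principles of a B-extension}
We begin with an estimate of orders. It is a pseudodifferential form of the vanishing theorem of [9,10].

\head{Lemma 1.} Let $R\ne0$ be a pseudodifferential operator of order $d$. Suppose that its coefficients are homogeneous polynomials of positive degree, over $\cF$, in $v$ or the auxiliary fields and their $x$-derivatives. Then $\tau R-[\ell,R]$ and $\tau R+R\ell+\ell^*R$ are nonzero and have order at least $d+N-1$. Moreover, if $\beta$ is homogeneous of degree at least $2$ in $v$ and $\tau\beta+\ell^*\beta=0$, then $\beta=0$.

\head{Proof.} Let $r$ and $a$ be the leading coefficients of $R$ and $\ell$. For even $N$ the second operator has leading term $2ar\,\partial^{d+N}$. In all other cases the coefficient of $\partial^{d+N-1}$ is $-Na\,r_x+br$ with $b\in\cF$. The term $\tau R$ does not contribute because $N\ge2$. This coefficient is nonzero, since $r_x$ contains a derivative of $v$, or of an auxiliary field, that does not occur in $r$.

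For the last claim, apply the derivation $\sum_k\phi_k\,\partial/\partial v_k$, which commutes with $\partial$ and $\tau$. It shows that $R=\sum_k(\partial\beta/\partial v_k)\partial^k$ satisfies $\tau R+R\ell+\ell^*R=0$. Hence $R=0$ and $\beta=0$. $\Box$
\vskip 0.3cm
For $S\in\cS$, applying $\delta_\chi$ to the equation in $(10)$ gives
$$\tau\big(\phi(\delta_\chi S)\psi\big)\equiv-\phi\,SP''(\chi,\psi)-\psi\,S^*P''(\chi,\phi)\,.\eqno(11)$$
We regard a self-adjoint $S\in\cS$ as an invariant metric on the space of fields and form its Levi-Civita connection. Define a differential operator $C_\psi$, linear in $\psi$, by
$$2\chi\,C_\psi\phi\equiv\chi(\delta_\psi S)\phi+\chi(\delta_\phi S)\psi-\phi(\delta_\chi S)\psi\,.\eqno(12)$$
It follows directly that
$$C_\psi\phi=C_\phi\psi\,,\qquad C_\psi+C_\psi^*=\delta_\psi S\,.\eqno(13)$$

\head{Lemma 2.} Let $S=S^*\ne0$ belong to $\cS$, and put $\Gamma_\psi=S^{-1}C_\psi$. Then $\Gamma_\psi$ has order at most $1$, and
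$$\tau C_\psi+C_\psi\ell+\ell^*C_\psi=-S\,\delta_\psi\ell\,,\eqno(14)$$
$$\tau\Gamma_\psi-[\ell,\Gamma_\psi]=-\delta_\psi\ell\,,\eqno(15)$$
$$\delta_\phi\Gamma_\psi-\delta_\psi\Gamma_\phi+[\Gamma_\phi,\Gamma_\psi]=0\,.\eqno(16)$$

\head{Proof.} Apply $\tau$ to $(12)$ and use $(11)$ three times. Four of the six terms cancel and the other two give $-2\chi SP''(\phi,\psi)$. This is $(14)$. Since $\tau(S^{-1})=\ell S^{-1}+S^{-1}\ell^*$, equation $(15)$ follows. Its right side has order at most $N$, so Lemma 1 bounds the order of $\Gamma_\psi$ by $1$.

Let $R$ be the left side of $(16)$. From $(15)$ we obtain
$$\tau(\delta_\phi\Gamma_\psi)=[\ell,\delta_\phi\Gamma_\psi]+[\delta_\phi\ell,\Gamma_\psi]-\delta_\phi\delta_\psi\ell-\Gamma_{P''(\phi,\psi)}\,,$$
$$\tau[\Gamma_\phi,\Gamma_\psi]=[\ell,[\Gamma_\phi,\Gamma_\psi]]-[\delta_\phi\ell,\Gamma_\psi]+[\delta_\psi\ell,\Gamma_\phi]\,.$$
The last two terms of the first line are symmetric in $\phi,\psi$. Hence $\tau R=[\ell,R]$, and $R=0$ by Lemma 1. $\Box$

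\head{Theorem 1.} Up to $\simeq$, the actions of $(8)$ are exactly the densities
$$\cL=\cL_0+(Av)\Delta+v\,(S\Sigma+C_v\Delta)\,,\eqno(17)$$
where $\cL_0$ is an action of the potential equation, $A\in\cS$ and $S=S^*\in\cS$. Furthermore, the following are equivalent.

(a) The system $(8)$ has a nontrivial action.

(b) $\cS\ne0$.

(c) The potential equation has a nontrivial action.

(d) The system $(8)$ has a nondegenerate odd action.

\head{Proof.} The equations $(8)$ are homogeneous in $v$, so each homogeneous part $\cL_k$ of an action is an action. For $k\ge1$, Euler's identity gives $k\cL_k\simeq v\,\delta\cL_k/\delta v$. By $(9)$ and integration by parts,
$$\cL_k\simeq\alpha\Delta+\beta\Sigma\,,$$
where $\alpha$ and $\beta$ contain no time derivatives and have degrees $k$ and $k-1$. For $k=1$ we have $\beta=0$.

The Euler-Lagrange expressions of such a density are affine in the $x$-derivatives of $w_t$ and $v_t$. They have the form $(9)$ exactly when they vanish on $(8)$. Varying $v$, and then varying $w$ by an arbitrary function $\epsilon$, we find the conditions
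$$\tau\beta+\ell^*\beta=0\,,\qquad(\tau\alpha+\ell^*\alpha)\,\epsilon+\beta\,(\delta_v\ell)\,\epsilon\equiv0\,.\eqno(18)$$
For $k\ge3$, Lemma 1 gives first $\beta=0$ and then $\alpha=0$. For $k=1$ we have $\alpha=Av$, and $(18)$ says that $A\in\cS$.

For $k=2$ the terms of $\cL_2$ containing $v_t$ are equivalent to $\frac12v\,{\sf M}_{22}v_t$. Varying $v$ gives ${\sf M}_{22}=\frac12({\sf M}_{22}+{\sf M}_{22}^*)$. Thus $\beta=Sv$ with $S=\frac12{\sf M}_{22}$ self-adjoint, and the first condition in $(18)$ says that $S\in\cS$. By $(14)$, the $\alpha$ defined by $\alpha\epsilon\equiv vC_v\epsilon$ satisfies the second condition. By Lemma 1 it is the only solution. This proves $(17)$. The multiplier of $(17)$ satisfies
$${\sf M}|_{v=0}=\begin{pmatrix}J&-A\\A^*&2S\end{pmatrix}.\eqno(19)$$

If (c) holds, the first variation of $\cL_0$ in the direction $v$ is equivalent to $vJ\Delta$. By the Helmholtz theorem its Euler-Lagrange expressions are $J\Sigma+(\delta_vJ)\Delta$ and $J\Delta$. This proves (d), and also that $J^*\in\cS$. Clearly (d) implies (a). If (a) holds, one of $J^*,A,S$ is nonzero, and (b) follows.

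It remains to derive (c) from (b). The space $\cS$ contains a nonzero operator that is either skew-adjoint or self-adjoint.

The skew-adjoint case is contained in [8,9], and we give the short argument. For $J=-J^*\in\cS$ define $R_\psi$ by
$$\chi R_\psi\phi\equiv\chi(\delta_\psi J)\phi+\psi(\delta_\phi J)\chi+\phi(\delta_\chi J)\psi\,.$$
By $(11)$ the right side is conserved, so $R_\psi=0$ by Lemma 1. The Fr\'echet derivative of $J\Delta$, in both variables $t$ and $x$, minus its adjoint equals $-R_\Delta$. This follows from $(10)$ and $dJ/dt=\tau J+\delta_\Delta J$. Hence $J\Delta$ is an Euler-Lagrange expression.

Now let $S=S^*\ne0$ and put $\gamma=SP$. Since $P$ does not depend explicitly on $t$, we have $\tau P=\ell P$ and so $\tau\gamma+\ell^*\gamma=0$. It follows that
$$\frac{\delta(\gamma\Delta)}{\delta w}=(\gamma'^*-\gamma')\Delta\,.$$
From $\gamma'\phi=S\ell\phi+(\delta_\phi S)P$ and $(12)$ we get
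$$\gamma'-\gamma'^*=(S\ell-\ell^*S)+(C_P-C_P^*)\,.\eqno(20)$$
Let $s$ be the order of $S$. The first bracket has order exactly $s+N$, because $N$ is odd. The second has order at most $s+1$ by Lemma 2. Thus $\gamma\Delta$ is a nontrivial action of the potential equation. $\Box$
\vskip 0.3cm
The odd action in (d) is $Q\cL_0$. Since $Q^2=\partial$, it is supersymmetric whenever $\cL_0$ does not contain $x$ explicitly.

\sect{4. Even actions and linearization}
A differential substitution is a pair $y,q\in\cF$ such that $t,y,q$ are functionally independent. It turns a generic function $w(t,x)$ into a function $q(t,y)$. Put
$$\partial_y=y_x^{-1}\partial\,,\qquad\tilde\tau=\tau-(\tau y)\partial_y\,,\qquad\td_\psi=\delta_\psi-(\delta_\psi y)\partial_y\,,\eqno(21)$$
where $y_x=\partial y$. Here $\tilde\tau$ and $\td_\psi$ are the time derivative and the variation at fixed $y$. The three derivations commute on $\cF$, because their commutators are multiples of $\partial$ that annihilate $y$.

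We identify an expression linear in $\psi$ with a contact 1-form at fixed $t$, by replacing $\psi_k$ with $dw_k-w_{k+1}dx$. Then $\td h=dh-(\partial_yh)\,dy$. In particular, $\td_\psi h=0$ if and only if $h$ is a function of $t$ and $y$.

\head{Theorem 2.} The following are equivalent.

(a) The system $(8)$ has a nondegenerate even action.

(b) The space $\cS$ contains a nonzero self-adjoint operator.

(c) A differential substitution takes the potential equation to a linear equation
$$q_t=Lq\,,\qquad L=\sum_{i=0}^N\lambda_i(t,y)\,\partial_y^i\,,\eqno(22)$$
which conserves a quadratic form $\int qS_0q\,dy$. That is, there is a differential operator $S_0=S_0^\dagger\ne0$ in $\partial_y$, with coefficients depending only on $t,y$, such that $\partial_tS_0+S_0L+L^\dagger S_0=0$. The dagger is the adjoint with respect to $dy$.

\head{Proof.} An even action has $A=0$ in $(19)$, so (a) implies (b). If (b) holds, Theorem 1 also supplies an operator $J\ne0$, and $(17)$ with $A=0$ gives (a).

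Suppose that a substitution leads to $(22)$, and define $M\ne0$ by $M\psi=\td_\psi q$. Varying $\tilde\tau q=Lq$ gives $\tilde\tau(M\psi)=LM\psi$. Let $S_0$ be a differential operator with coefficients in $t,y$, and put $S=M^*y_xS_0M$. Then $\phi S\psi\equiv y_x(M\phi)S_0(M\psi)$. Since $\tau(y_xh)\equiv y_x\tilde\tau h$ for every $h$, we obtain
$$\tau S+S\ell+\ell^*S=M^*y_x\,(\partial_tS_0+S_0L+L^\dagger S_0)\,M\,.\eqno(23)$$
Also, $S=S^*$ if and only if $S_0=S_0^\dagger$. Thus (c) implies (b). We prove the converse in four steps, starting from $S$ and its connection $\Gamma_\psi$.

\vskip 0.2cm\noindent
(i) {\it The denominator of the connection.} Let $I$ be the set of $X\in\cF[\partial]$ for which $X\Gamma_\psi$ is a differential operator. It is a left ideal containing $S$. By the Euclidean algorithm $I=\cF[\partial]M$ for some $M\ne0$, and $S=S_1M$ with $S_1\in\cF[\partial]$. Write
$$M_\psi:=\delta_\psi M-M\Gamma_\psi=\sum_k\psi_kX_k\,,$$
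a finite sum with $X_k\in\cF[\partial]$. We claim that every $X_k$ lies in $I$.

By $(16)$ the operator $\delta_\phi M_\psi-M_\psi\Gamma_\phi$ is symmetric in $\phi,\psi$. Denoting the part of negative order by a subscript minus, we get
$$\sum_k\psi_k\,(X_k\Gamma_\phi)_-=\sum_j\phi_j\,(X_j\Gamma_\psi)_-\,.\eqno(24)$$
Let $G(\xi,\eta)$ be the series obtained from $(X_k\Gamma_\phi)_-$ on replacing $\phi_j\partial^i$ by $\eta^j\xi^i$. By $(24)$ only finitely many $\phi_j$ occur, so a power of $\partial_\eta$ annihilates $G$.

On the other hand, $C_\phi$ is differential, so $X_kS^{-1}C_\phi$ is a finite sum $\sum_jY_j\circ\phi_j$ with pseudodifferential operators $Y_j$ over $\cF$. Hence $G=\sum_j(Y_j)_-(\xi+\eta)\,\eta^j$, expanded in negative powers of $\xi$. So a power of $\partial_\eta-\partial_\xi$ annihilates $G$ as well. A power of $\partial_\xi$ then annihilates $G$. As $G$ contains only negative powers of $\xi$, it is zero. This proves the claim.

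Since $\Gamma_\psi$ has order at most $1$, the claim gives
$$\delta_\psi M-M\Gamma_\psi=\Theta_\psi M\,,\qquad\Theta_\psi=\alpha_\psi\partial+\beta_\psi\,,\eqno(25)$$
with $\alpha_\psi,\beta_\psi$ linear in $\psi$. By $(15)$, the operator
$$(\tau M+M\ell)\Gamma_\psi=\tau(M\Gamma_\psi)+M\Gamma_\psi\ell+M\,\delta_\psi\ell$$
is also differential. Hence there is $\Lambda\in\cF[\partial]$, of order $N$, with
$$\tau M+M\ell=\Lambda M\,.\eqno(26)$$

\vskip 0.2cm\noindent
(ii) {\it The substitution.} The symmetric operator used in (i) equals $(\delta_\phi\Theta_\psi+\Theta_\psi\Theta_\phi)M$. Therefore
$$\delta_\phi\Theta_\psi-\delta_\psi\Theta_\phi=[\Theta_\phi,\Theta_\psi]\,.$$
By $(13)$, $S_1$ annihilates $(M\Gamma_\psi)\phi-(M\Gamma_\phi)\psi$. A nonzero differential operator cannot annihilate a nonzero bilinear expression, as the highest derivative of $\phi$ shows. Therefore
$$(\delta_\phi M)\psi-(\delta_\psi M)\phi=\Theta_\phi M\psi-\Theta_\psi M\phi\,.$$
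Let $\alpha,\beta,\omega$ be the contact forms corresponding to $\alpha_\psi,\beta_\psi,M\psi$, and put $\sigma=dx+\alpha$. The exterior derivative of a contact form is its vertical differential plus $dx\wedge\partial$ applied to it. The last two identities thus become
$$d\sigma=\sigma\wedge\partial\alpha\,,\qquad d\beta=\sigma\wedge\partial\beta\,,\qquad d\omega=\sigma\wedge\partial\omega+\beta\wedge\omega\,.\eqno(27)$$
These forms live on a jet space of finite order, with $t$ as a parameter.

By the Frobenius theorem $\sigma$ is proportional to some $dy$. Since $\sigma$ takes the value $1$ on $\partial$, we have $dy=y_x\sigma$ with $y_x\ne0$. This means $\alpha_\psi=\delta_\psi y/y_x$. On the level sets of $y$ the form $\beta$ is closed, so $\beta_\psi=\td_\psi\log\mu$ for some $\mu$. The form $\omega/\mu$ is then closed on these sets, so $M\psi=\mu\,\td_\psi q$ for some $q$. Replace the generator $M$ by $\mu^{-1}M$. Then $(25)$ and $(26)$ hold, with a new $\Lambda$, and
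$$\Theta_\psi=\alpha_\psi\partial\,,\qquad M\psi=\td_\psi q\,.\eqno(28)$$
As $M\ne0$, the functions $t,y,q$ are independent.

\vskip 0.2cm\noindent
(iii) {\it The linear equation.} Extend $\td_\psi$ to pseudodifferential operators by $\td_\psi X=\delta_\psi X-[\Theta_\psi,X]$. This derivation annihilates $\partial_y$. So $\td_\psi X=0$ if and only if the coefficients of $X$, expanded in $\partial_y$, depend only on $t,y$.

Apply $\tau$ to $(25)$ and $\delta_\psi$ to $(26)$, and subtract. With $(15)$ this gives
$$\td_\psi\Lambda=\tau\Theta_\psi=(\tau\alpha_\psi)\,\partial\,.$$
We also have $\td_\psi(\tau y)=y_x\,\tau\alpha_\psi$. Hence $L=\Lambda-(\tau y)\partial_y$ satisfies $\td_\psi L=0$ and has the form $(22)$.

Equation $(26)$ says that $\tilde\tau(M\psi)=LM\psi$. By $(28)$, $\td_\psi(\tilde\tau q-Lq)=0$, so $\tilde\tau q=Lq+r(t,y)$. The Cauchy-Kovalevskaya theorem in the variable $y$ gives a local solution $q_0(t,y)$ of this inhomogeneous equation. Replacing $q$ by $q-q_0$ removes $r$ and preserves $(28)$.

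\vskip 0.2cm\noindent
(iv) {\it The quadratic form.} Put $\hat S=(M^*)^{-1}SM^{-1}$ and $S_0=y_x^{-1}\hat S$. By $(13)$, $\delta_\psi S=S\Gamma_\psi+\Gamma_\psi^*S$. With $(25)$ this gives
$$\td_\psi\hat S=-(\Theta_\psi+\Theta_\psi^*)\hat S=(\alpha_\psi)_x\,\hat S\,.$$
Since $\td_\psi y_x=(\alpha_\psi)_x\,y_x$, we conclude that $\td_\psi S_0=0$.

We must show that $S_0$ is differential. The $X\in\cF[\partial]$ for which $S_0X$ is differential form a right ideal. It contains $M$, because $S_0M=y_x^{-1}S_1^*$. Let $B$ be its generator that is monic in $\partial_y$, and write $M=BM_1$. For every $\psi\in\cF$ the operator $\td_\psi B$ lies in the ideal and has lower order than $B$. Hence $\td_\psi B=0$ identically in $\psi$.

Equation $(25)$ can be written as $\td_\psi M=M(\Gamma_\psi+\Theta_\psi)$. Cancelling $B$ gives the same equation for $M_1$. So $M_1\Gamma_\psi$ is differential and $M_1\in I$. As $M$ has the least order in $I$, we get $B=1$. Thus $S_0$ is differential, and $(23)$ completes the proof. $\Box$
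\vskip 0.3cm
Nonlinear examples exist. For $\rho=-u_{2x}+3u_x^2/(4u)$ the substitution $y=x$, $q=\sqrt{w_x}$ leads to $q_t=q_{3y}$, and we may take $S_0=1$.

\sect{5. The KdV and compacton equations}
We now consider
$$u_t+f(u)_x+g(u)_{3x}=0\,,\qquad g'\ne0\,.\eqno(29)$$
We use Adler's theorem [12] that the residue of a commutator, that is, its coefficient of $\partial^{-1}$, is a total $x$-derivative. This use of residues comes from the symmetry approach to integrability [13].

\head{Theorem 3.} (a) If $g=u$, the B-extension of $(29)$ has a nondegenerate even action if and only if $f''=0$.

(b) If the B-extension of $(29)$ has any nontrivial action, then $\frac{d}{du}(g')^{-1/3}$ is an affine function of $g$.

(c) For real $m$ and $n>0$, the B-extension of $K(m,n)$ has a nontrivial action if and only if $n=1$. The same holds for the potential equation.

\head{Proof.} (a) Here $\ell=-\partial^3-f'\partial$. If $f''=0$, then $1\in\cS$ and Theorem 2 applies. Let $f''\ne0$, and suppose that $\cS$ contains $S=S^*\ne0$. The right side of $(15)$ is $f''\psi_x\partial$, so $\Gamma_\psi$ has order at most $-1$ by Lemma 1. Its residue $r$ satisfies $3r_x=f''\psi_x$. This forces $f''$ to be constant and $r=f''\psi/3$. The residue of $(15)$ now gives $\ell\psi\equiv0$. But $\ell\psi\equiv f''u_x\psi$, which is a contradiction.

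(b) Here $\ell=-\partial^2\circ g'\partial-f'\partial$, and
$$\partial\,\ell^*\partial^{-1}=-\ell+E\,,\qquad E=2(f')_x+(f')_{2x}\,\partial^{-1}\,.$$
By Theorem 1 there is a nonzero $S\in\cS$. The operator $R=\partial\circ S$ has order $d\ge1$ and satisfies
$$\tau R-[\ell,R]=-ER\,.\eqno(30)$$
Put $h=(g')^{-1/3}$. The coefficient of $\partial^{d+2}$ in $(30)$ shows that the leading coefficient of $R$ is $h^{-d}$ times a function of $t$. After a change of the sign of $S$ if necessary, there is a root
$$W=R^{-1/d}=\kappa(t)\,h\,\partial^{-1}+\cdots\,,\qquad\kappa\ne0\,.$$
Put $Z=\tau W-[\ell,W]$. Applying the derivation $\tau-[\ell,\cdot\,]$ to $W^d=R^{-1}$ gives
$$\sum_{i=0}^{d-1}W^iZW^{d-1-i}=R^{-1}E\,.$$
Comparing leading terms, we see that $Z$ has order at most $-1$ and residue $\frac2d\kappa h\,(f')_x$. This is a total derivative, so $\tau(\kappa h)\equiv0$. Write $h'=\Phi(g)$. Integration by parts gives
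$$\tau(\kappa h)\equiv\dot\kappa\,h-\tfrac12\,\kappa\,\Phi''(g)\,(g')^3u_x^3\,.\eqno(31)$$
A total derivative is affine in its highest derivative of $w$, which here is $w_2=u_x$. Hence $\Phi''=0$.

(c) For $g=u^n$, $\Phi$ is a nonzero constant times $(n-1)\,g^{-(n+2)/(3n)}$. This is affine in $g$ only for $n=1,-2,-\frac12$. For $n=1$ the Lagrangian $(4)$ is an action. The last statement follows from Theorem 1. $\Box$
\vskip 0.3cm
The same three exponents appear in the classification of integrable $K(m,n)$ equations [14]. The case $g=u^{-2}$ shows that Theorem 1 reaches further than $(4)$. There $\rho'\ne\rho'^*$, so $(4)$ fails. Nevertheless, for every $f$, the density
$$\cL_0=\frac{w_t}{2u}-\frac{u_x^2}{u^5}+V(u)\,,\qquad V''=-\frac1u\Big(\frac fu\Big)'\,,$$
satisfies $\delta\cL_0/\delta w=u^{-1}\partial(u^{-1}\Delta)$. So $Q\cL_0$ is an action of the B-extension. Table 1 lists examples of the three situations that can occur.

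\begin{center}
Table 1: Nondegenerate actions of B-extensions\\[0.2cm]
\begin{tabular}{|l|c|c|}
\hline
Bosonic equation&Odd action&Even action\\ \hline
$u_t=\partial\big(u_{2x}-3u_x^2/(4u)\big)$&yes&yes\\
KdV and mKdV&yes&no\\
$K(m,n)$ with $n>0$, $n\ne1$&no&no\\ \hline
\end{tabular}
\end{center}

\sect{6. Supersymmetric actions from conservation laws}
We now let the fermion enter the bosonic equation. An earlier example of this kind is the supersymmetric Sawada-Kotera equation, for which Popowicz [7] found an odd Hamiltonian structure. In this section no function depends explicitly on $t$ or $x$.

A {\it supersymmetric extension} of $u_t=X[u]$ is a system
$$v_t=Y\,,\qquad u_t=QY\,,\qquad QY|_{v=0}=X\,,\eqno(32)$$
with $Y$ odd. We allow formal series in $v$ whose homogeneous parts are local. They terminate for fields with values in a finitely generated Grassmann algebra.

An {\it odd supersymmetric action} for $(32)$ is an odd density $\cL$ with two properties. First, $Q\cL$ is a divergence. Second, its Euler-Lagrange expressions are ${\sf M}\,(u_t-QY,\ v_t-Y)^T$, where ${\sf M}$ and its inverse are both matrices of differential operators in $\partial$, with such series allowed. The Euler-Lagrange equations are then equivalent to $(32)$. A conserved density $T[u]$ is nontrivial if $\delta T/\delta u\ne0$.

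\head{Theorem 4.} (a) An equation $u_t=X[u]$ has a supersymmetric extension with an odd supersymmetric action if and only if it has a nontrivial conserved density.

(b) For every equation $(3)$ there is such an extension that is polynomial in the fermion. For $u>0$, introduce fields $\zeta,q$ with $Q\zeta=q$ by
$$v=q\zeta\,,\qquad u=q^2-\zeta\zeta_x\,,\eqno(33)$$
and put $c=\rho[q^2]/q^2$. The action is
$$\cL=-Q\,(\zeta\zeta_t+c\,\zeta\zeta_x)\,.\eqno(34)$$
The extension consists of the equation
$$2\zeta_t+2c\,\zeta_x+c_x\zeta+Q\big(c'^*(\zeta\zeta_x)\big)=0\eqno(35)$$
and its image under $Q$.

\head{Proof.} Let ${\cal G}[u,v]$ be an even density and $\cL=Q{\cal G}$. Then $Q\cL=\partial{\cal G}$. Put
$${\cal E}=\frac{\delta{\cal G}}{\delta v}+Q\,\frac{\delta{\cal G}}{\delta u}\,.$$
Extend $Q$ to the variations $\nu,\epsilon$ of $v,u$ by $Q\nu=\epsilon$ and $Q\epsilon=\nu_x$. Up to a divergence, the variation of $\cL$ is $Q(\nu{\cal E})=\epsilon{\cal E}-\nu\,Q{\cal E}$. Thus
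$$\frac{\delta\cL}{\delta u}={\cal E}\,,\qquad\frac{\delta\cL}{\delta v}=-Q{\cal E}\,.\eqno(36)$$

(b) Apply $(36)$ to $(34)$, with $q,\zeta$ in place of $u,v$. The left side of $(35)$ is $-{\cal E}$, so the multiplier is a constant invertible matrix. At $\zeta=0$ the equation $Q{\cal E}=0$ becomes $2q_t+2cq_x+c_xq=0$. Multiplied by $q$, this is $(3)$ for $u=q^2$. The change $(33)$ satisfies $Qv=u$, and it has the inverse $\zeta=v/\sqrt u$, $q=Q\zeta$. It therefore preserves the form $(32)$ and the invertibility of the multiplier. For $u<0$ one first changes the sign of $F$.

(a) Let $T$ be a conserved density with $\lambda=\delta T/\delta u\ne0$. Integration by parts gives an identity
$$\frac{dT}{dt}+\partial\Psi=\lambda\,(u_t-X)\,,$$
with $\Psi$ affine in $u_t$ and its $x$-derivatives. Put $p=v/u$. Then $Qp=1+pp_x$, which is the transformation law of the Volkov-Akulov Goldstone fermion [15]. Take
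$$\cL=-Q\big(p\,(Tp_t+\Psi p_x)\big)\,.\eqno(37)$$
Its part linear in $v$ is $-(Tp_t+\Psi p_x)\simeq p\lambda(u_t-X)$, and the rest is cubic.

The density $(37)$ is affine in the time derivatives. Its Euler-Lagrange expressions therefore equal ${\sf M}(u_t,v_t)^T$ plus terms without time derivatives, where
$${\sf M}|_{v=0}=\frac\lambda u\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
A geometric series in $v$ inverts ${\sf M}$. The resulting evolution system reduces to $u_t=X$ at $v=0$. By $(36)$ it is invariant under $Q$, so it has the form $(32)$.

Conversely, let $\cL$ be an odd supersymmetric action. By parity, ${\sf M}|_{v=0}$ has zero diagonal. Its other two entries are invertible differential operators, hence nonzero functions. So the part of $\cL$ linear in $v$ is $v\mu(u_t-X)$ up to a divergence, with $\mu\ne0$. The part of $Q\cL$ of degree zero then shows that $u\mu(u_t-X)$ is a divergence. Thus $u\mu$ is a nonzero characteristic without time derivatives, and it is the variational derivative of a conserved density [11]. $\Box$
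\vskip 0.3cm
For $K(3,2)$ we have
$$c=q^4+4qq_{2x}+12q_x^2\,,\eqno(38)$$
so both $(34)$ and $(35)$ are polynomial in all fields. In contrast, $u_t=u_{2x}+u^2$ has no extension of this kind. A characteristic would satisfy $\lambda'(u_{2x}+u^2)+\lambda_{2x}+2u\lambda=0$. The highest derivative forces $\lambda$ to be constant, and then $\lambda=0$.

Finally, for $K(3,2)$ the Lagrangian $(4)$ has a supersymmetry of its own, different from $(2)$.

\head{Theorem 5.} Let $n>0$, $k=(2n+1)/(n+1)$ and $H=k\partial^3+2u\partial+u_x$. The odd derivation
$$\hat Qu=Hv\,,\qquad\hat Qv=1+vv_x\eqno(39)$$
satisfies $\hat Q^2=\partial$. It leaves the Lagrangian $(4)$ of $K(n+1,n)$ invariant up to a divergence.

\head{Proof.} The operator $H$ is the second Hamiltonian operator of the KdV equation [16]. Without the term $1$, $(39)$ is the BRST differential of the Virasoro algebra. Using the anticommutativity of $v$ we find
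$$\hat Q^2v=(1+vv_x)v_x-v(vv_x)_x=v_x\,,$$
$$\hat Q^2u=H(1+vv_x)+2(Hv)v_x+(Hv)_xv=u_x\,.$$
The equation $K(n+1,n)$ can be written as $u_t+k^{-1}H(u^n)=0$. Since $H$ is skew-adjoint, $(4)$ is equivalent to
$$vu_t-\frac{1}{2n+1}\,\hat Q(u^{n+1})\,.$$
The second term is invariant because $\hat Q^2=\partial$. Integration by parts gives $v(Hv)_t\simeq u_tvv_x$. Hence $\hat Q(vu_t)=(1+vv_x)u_t-v(Hv)_t\simeq0$. $\Box$

\sect{7. Conclusion}
The explanation proposed in [3] for the failure of the Rosenau-Hyman equation is correct in a strong form. A B-extension has an action exactly when its potential equation has one, whatever multiplier is used, and no action contains more than two fermionic factors. Odd actions are unavoidable in this setting, since a nondegenerate even action forces a linearizing substitution. Outside the B-class a single conservation law is enough, so every equation $(3)$ has a Lagrangian supersymmetric extension. We make no claim that these extensions are integrable.

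Theorems 1 to 3 concern actions that are local in $w$ and $v$. They do not exclude formulations with further potentials, nor Hamiltonian structures such as the one known for $K(n,n)$ [17]. Theorem 3 leaves the exponent $n=-\frac12$ undecided, which lies outside the compacton range. The Hunter-Saxton and Camassa-Holm equations are not of the form $(8)$, and for them we have only the criterion of section 2.

\vskip 0.8cm
\noindent{\bf References}
\vskip 0.3cm
\noindent
{[1]} Mathieu P 1988 {\it J. Math. Phys.} {\bf 29} 2499\\
{[2]} Becker K and Becker M 1993 {\it Mod. Phys. Lett. A} {\bf 8} 1205\\
{[3]} Choudhuri A, Talukdar B and Ghosh S 2008 On the supersymmetric nonlinear evolution equations, arXiv:0804.3861\\
{[4]} Bateman H 1931 {\it Phys. Rev.} {\bf 38} 815\\
{[5]} Rosenau P and Hyman J M 1993 {\it Phys. Rev. Lett.} {\bf 70} 564\\
{[6]} Casciaro B, Francaviglia M and Tapia V 2006 On the variational characterisation of generalized Jacobi equations, arXiv:math-ph/0607032\\
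{[7]} Popowicz Z 2009 Odd Hamiltonian structure for supersymmetric Sawada-Kotera equation, arXiv:0902.2861\\
{[8]} Fels M E and Yasar E 2019 Variational operators, symplectic operators, and the cohomology of scalar evolution equations, arXiv:1902.08178\\
{[9]} Kersten P, Krasil'shchik I and Verbovetsky A 2004 {\it Acta Appl. Math.} {\bf 83} 167\\
{[10]} Gessler D 1997 {\it Differential Geom. Appl.} {\bf 7} 303\\
{[11]} Olver P J 1993 Applications of Lie Groups to Differential Equations (New York: Springer-Verlag), chapters 4 and 5\\
{[12]} Adler M 1979 {\it Invent. Math.} {\bf 50} 219\\
{[13]} Mikhailov A V, Shabat A B and Sokolov V V 1991 in What is Integrability?, ed V E Zakharov (Berlin: Springer-Verlag) p 115\\
{[14]} Hern\'andez Heredero R, Euler M, Euler N and Reyes E G 2019 Compacton equations and integrability: the Rosenau-Hyman and Cooper-Shepard-Sodano equations, arXiv:1904.01291\\
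{[15]} Volkov D V and Akulov V P 1973 {\it Phys. Lett. B} {\bf 46} 109\\
{[16]} Magri F 1978 {\it J. Math. Phys.} {\bf 19} 1156\\
{[17]} Vodov\'a J 2012 A complete list of conservation laws for non-integrable compacton equations of $K(m,m)$ type, arXiv:1206.4401
\end{document}
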